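\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cir}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\les}{\lesssim}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normo}[1]{\Big\|#1\Big\|}
\newcommand{\jb}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

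\title[Strichartz estimates and Zakharov system]{A short proof of
generalized Strichartz estimates and scattering for the 3D Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Lee, Nakanishi and Wang
on scattering and wave operators for the 3D Zakharov system, for small
energy data with one angular derivative. We also prove the spherically
averaged Strichartz estimates behind it, in a range containing theirs.
The linear argument uses neither spherical harmonics nor Bessel
functions. The nonlinear argument has no resonance decomposition, no
bilinear multiplier estimates and no cubic terms.
\end{abstract}

\maketitle

\section{Introduction}

Guo, Lee, Nakanishi and Wang \cite{GLNW} proved a Strichartz estimate
with $L^2$ angular integrability, and deduced from it a scattering
theorem for the 3D Zakharov system without radial symmetry. In this
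paper we give simpler proofs of both results.

\subsubsection*{Strichartz estimates}
Let $D=\sqrt{-\Delta}$ on $\R^d$, let $P_0$ localize to frequencies
$|\xi|\sim1$, and let $E^p=\mathcal L^p_rL^2_\om$ be the space with norm
\[
\norm{f}_{E^p}=\Big(\int_0^\infty
\norm{f(r\om)}_{L^2_\om(\cir^{d-1})}^p\,r^{d-1}dr\Big)^{1/p},
\]
modified as usual for $p=\infty$. We are interested in the estimate
\begin{equation}\label{eq:main}
\norm{e^{itD^a}P_0f}_{L^q_tE^p}\les\norm{f}_{L^2}.
\end{equation}
Tao \cite{Tao} used such a norm to recover the forbidden Strichartz
endpoint in two dimensions. Angular averaging weakens the Knapp
example, and \eqref{eq:main} holds well beyond the classical range of
\cite{KT}.

\begin{thm}[\cite{GLNW,Guo}]\label{thm1}
Let $a>1$, $d\ge2$ and $2\le q,p\le\infty$. Then \eqref{eq:main} holds if
\begin{equation}\label{eq:range}
\frac1q<\Big(d-\frac12\Big)\Big(\frac12-\frac1p\Big)
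\quad\text{or}\quad(q,p)=(\infty,2).
\end{equation}
\end{thm}

Theorem 1.1 of \cite{GLNW} is this statement for $d\ge3$, with
$d-\frac12$ replaced by $\frac{p(d)}{p(d)-2}$, where
$p(d)=\frac{6d-7+\sqrt{4d^2+4d-7}}{4d-7}$. That range is smaller than
\eqref{eq:range}. Indeed, $p(d)$ is the larger root of
$(4d-7)p^2-(12d-14)p+8(d-1)$, whose value at $p_*=\frac{4d-2}{2d-3}$ is
$-16(2d-3)^{-2}$. Hence $p(d)>p_*$, while $\frac{p_*}{p_*-2}=d-\frac12$.
The range \eqref{eq:range} is due to Guo \cite{Guo}, who for $d\ge3$
also obtained the boundary line with $q>2$, which we do not treat.
Other dispersion relations were considered in \cite{GHN}. These proofs
expand $f$ in spherical harmonics, and most of their work goes into
oscillatory integrals containing $J_\nu$, which must be estimated
uniformly in $\nu$ across the turning point.

Our proof stays in physical space. On a time interval of length $T$ a
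wave travels a distance $O(T)$, and at that scale a sphere of radius
$r\gg T$ is almost flat. Between two such spheres the propagator
therefore decays like $|t|^{-1/2}$ in $L^2$, just as it does between
parallel hyperplanes. This controls the region $|x|\gtrsim T$. On the
other hand, a wave cannot be in the region $|x|\ll T$ at two times
which are $T$ apart. So in the $TT^*$ form, decomposed dyadically in
$|t-s|$ as in \cite{KT}, one of the two factors is always in the good
region. The $L^2$ decay of a propagator restricted to a hypersurface is
borrowed from the theory of eigenfunction restriction; see
Burq--G\'erard--Tzvetkov \cite{BGT} and especially Tacy
\cite[Proposition 4.2]{Tacy}.

The same argument applies to the wave equation, and it gives at no
extra cost the retarded estimate with $L^2_t$ on both sides
(Proposition \ref{prop:ret}). For the 3D Schr\"odinger equation that
estimate was deduced from Theorem \ref{thm1} in
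\cite[Theorem 1.3]{GLNY}. We also use it for the 3D wave equation, a
case left open in \cite[Remark 1.4]{GLNY}.

\subsubsection*{Scattering for the 3D Zakharov system}
Fix $\al>0$. The Zakharov system for $(u,n):\R^{1+3}\to\C\times\R$ is
\begin{equation}\label{eq:Zak}
\begin{cases}
i\dot u-\Delta u=nu,\\
\ddot n/\al^2-\Delta n=-\Delta|u|^2.
\end{cases}
\end{equation}
By a solution we mean a distributional solution such that $(u,n,\dot n)$
is continuous in time with values in the energy space
$H^1\times L^2\times\dot H^{-1}$. Small data give global solutions
\cite{BoCo}. Their scattering was proved by Guo and Nakanishi \cite{GN}
for radial data, and by Hani, Pusateri and Shatah \cite{HPS} for smooth
localized data. In the whole energy space it remains open (see
\cite{GN26}). Let
\[
\bH=H^{1,1}_\om\times H^{0,1}_\om\times\dot H^{-1,1}_\om
\]
be the energy space with one angular derivative, the last two
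components being real. The main theorem of \cite{GLNW} reads as follows.

\begin{thm}[\cite{GLNW}]\label{thm2}
There is $\e>0$ with the following properties.

(a) If $\norm{(u_0,n_0,n_1)}_{\bH}\le\e$, then the solution of
\eqref{eq:Zak} with $(u,n,\dot n)(0)=(u_0,n_0,n_1)$ is global,
$(u,n,\dot n)\in C(\R;\bH)$, and there are solutions $(u_\pm,n_\pm)$ of
the linear system, with data in $\bH$, such that
\begin{equation}\label{eq:scat}
\lim_{t\to\pm\infty}
\norm{(u,n,\dot n)(t)-(u_\pm,n_\pm,\dot n_\pm)(t)}_{\bH}=0.
\end{equation}

(b) Given a sign $\pm$ and a linear solution $(u_\pm,n_\pm)$ whose data
have norm at most $\e$ in $\bH$, exactly one global solution of
\eqref{eq:Zak} satisfies \eqref{eq:scat} for that sign.
\end{thm}

Guo \cite{Guo} later proved scattering with $s>3/4$ angular derivatives;
we keep $s=1$. The proofs in \cite{GLNW,Guo} follow \cite{GN}. One
isolates the resonant frequencies, transforms both equations by
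bilinear normal forms, and estimates the resulting quadratic, boundary
and cubic terms. For the wave operator \cite{GLNW} refers to \cite{GNW}.

From \cite{GN,GLNW} we keep the choice of dyadic norms, of type
$L^2_tL^{4-}_x$ for $u$ and $L^2_tL^{4+}_x$ for $n$, and the idea of
integrating by parts in time. With the retarded $L^2_t$ estimates,
H\"older's inequality handles every interaction but one, in which $n$
has high frequency and $u$ has lower frequency. There we integrate only
the Schr\"odinger propagator. This produces $D^{-2}$ in place of the
inverse of the resonance function, so resonances play no role. We do
not substitute the equation for the resulting $\dot u$, since its
$L^\infty_tH^{-1}$ norm is all that is needed, so no cubic terms appear.
The use of $\dot u$ to recover the lost derivative goes back to the
local theory of Ozawa and Tsutsumi \cite{OT}.

Apart from textbook harmonic analysis we quote only one result, the
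uniqueness theorem of Masmoudi and Nakanishi \cite{MN}: \emph{two
solutions of \eqref{eq:Zak} on an interval, with the same value of
$(u,n,\dot n)$ at one time, coincide.} It serves only to identify an
arbitrary finite energy solution with the one we construct.

\subsubsection*{Notations}
Implicit constants may depend on $a,d,\al$ and the exponents.

\noindent$\bullet$ $\Sigma_r=\{|x|=r\}$ carries its surface measure $d\sigma$.

\noindent$\bullet$ $\eta:\R\to[0,1]$ is smooth and even, equals $1$ on
$[-\frac54,\frac54]$, and vanishes outside $[-\frac85,\frac85]$. For
$k\in\Z$ we put $P_{\le k}=\eta(2^{-k}D)$, $P_k=P_{\le k}-P_{\le k-1}$,
$f_{\le k}=P_{\le k}f$ and $f_k=P_kf$.

\noindent$\bullet$ $\Omega_{ij}=x_i\p_j-x_j\p_i$. These fields commute with
radial Fourier multipliers, and $\Delta_\om=\sum_{i<j}\Omega_{ij}^2$. We set
$\norm f_{H^{s,1}_\om}=\norm{(1-\Delta_\om)^{1/2}f}_{H^s}$, and likewise
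for $\dot H^{s,1}_\om$.

\noindent$\bullet$ $\cE^p$, $\cW^p$ and $\cH^s$ are the spaces with norm
$(\norm f_Z^2+\sum_{i<j}\norm{\Omega_{ij}f}_Z^2)^{1/2}$, where $Z=E^p$,
$L^p$ and $H^s$ respectively. Thus $\cH^s=H^{s,1}_\om$ and
$\cE^2=\cW^2=\cH^0$.

\section{Generalized Strichartz Estimates}

Throughout this section $d\ge2$, $a\ge1$, and
\[
\beta=d-1\quad\text{if }a=1,\qquad\beta=d-\tfrac12\quad\text{if }a>1.
\]
Fix a real $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$,
and let $U(t)=e^{itD^a}\psi(D)$. Then $U(t)U(s)^*$ is convolution with
$K_{t-s}$, where
\[
K_t(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|^a)}\psi(|\xi|)^2\,d\xi.
\]
The group speed is bounded above and below on the support of the
integrand. Integration by parts thus gives a constant $c>0$ such that,
for every $m$,
\begin{equation}\label{eq:nonst}
|K_t(x)|\les_m(|t|+|x|)^{-m}\qquad
\text{if }|x|\le2c|t|\ \text{ or }\ |x|\ge|t|/c.
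\end{equation}

We record two elementary inequalities. Integrating
$\p_\rho\norm{f(\rho\om)}_{L^2_\om}^2$ over $\rho>r$ gives
$\norm f_{L^2(\Sigma_r)}^2\le2\norm f_{L^2}\norm{\nabla f}_{L^2}$. Hence,
uniformly in $t$ and $r$,
\begin{equation}\label{eq:trace}
\norm{U(t)f}_{L^2(\Sigma_r)}\les\norm f_{L^2}.
\end{equation}
Next, if $\varphi(|\xi|)\in C_c^\infty(\R^d)$, then Bernstein's
inequality holds in the form
\begin{equation}\label{eq:Bern}
\norm{\varphi(2^{-k}D)f}_{E^q}\les2^{kd(\frac1p-\frac1q)}\norm f_{E^p},
\qquad1\le p\le q\le\infty.
\end{equation}
To see this we average over rotations, as in \cite{GLNW}. The function
$f^\sharp(x)=(\int_{SO(d)}|f(Ax)|^2dA)^{1/2}$ satisfies
$\norm{f^\sharp}_{L^p}\sim\norm f_{E^p}$, and
$(h*f)^\sharp\le|h|*f^\sharp$ for radial $h$. So \eqref{eq:Bern} follows
from Young's inequality.

We also recall H\"ormander's $L^2$ bound for oscillatory integrals
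\cite{Hor73}.

\begin{lem}[H\"ormander]\label{lem:Hor}
Let $A\in C_c^\infty(\R^m\times\R^m)$, and let $\Phi$ be real and smooth,
with $|\det\p_x\p_y\Phi|\ge\kappa>0$ on the $\kappa$-neighborhood of
$\operatorname{supp}A$. For $t\ge1$, the operator with kernel
$e^{it\Phi(x,y)}A(x,y)$ has norm at most $Ct^{-m/2}$ on $L^2(\R^m)$. Here
$C$ depends only on $m$, $\kappa$, the diameter of
$\operatorname{supp}A$, and bounds for finitely many derivatives of $A$
and $\Phi$.
\end{lem}

\begin{proof}
After a partition of unity we have
$|\nabla_y\Phi(x,y)-\nabla_y\Phi(z,y)|\gtrsim|x-z|$ on the support. By
integration by parts, the operator composed with its adjoint has kernel
$O((1+t|x-z|)^{-m-1})$. Now apply Schur's test.
\end{proof}

The next lemma replaces the analysis of Bessel functions.

\begin{lem}[Dispersion between large spheres]\label{lem:sphere}
Let $a>1$. There is $L\ge1$ such that, whenever $r,r'\ge L|t|>0$,
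\[
\normo{\int_{\Sigma_{r'}}K_t(x-y)g(y)\,d\sigma(y)}_{L^2(\Sigma_r)}
\les|t|^{-1/2}\norm g_{L^2(\Sigma_{r'})}.
\]
\end{lem}

\begin{proof}
For $|t|\le1$ this follows from \eqref{eq:trace} and its dual. Taking
adjoints, we may therefore assume $t\ge1$. The Hessian of $|\xi|^a$ is
positive definite, and its gradient is a diffeomorphism of
$\R^d\setminus\{0\}$. The stationary phase expansion
\cite[Section 7.7]{Hor} and \eqref{eq:nonst} give
\[
K_t(x)=e^{it\phi(x/t)}\sum_{j=0}^{d-1}t^{-\frac d2-j}\,b_j(x/t)
+O\big((t+|x|)^{-d}\big),
\]
where $b_j\in C_c^\infty(\R^d\setminus\{0\})$ and
\[
\phi(z)=\min_\xi\,(z\cdot\xi+|\xi|^a)=-(a-1)(|z|/a)^{\frac a{a-1}}.
\]
Note that $-\nabla^2\phi$ is positive definite away from $0$. Any sphere
meets a ball of radius $R$ in a set of area $O(R^{d-1})$. So by Schur's
test the error term contributes $O(t^{-1})$ to the operator norm.

In the other terms we rescale $x$ and $y$ by $t$, which produces a factor
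$t^{d-1}$. Since $t^{-d/2}\,t^{d-1}\,t^{-(d-1)/2}=t^{-1/2}$, it suffices to
show that the kernel
\[
e^{it\phi(x-y)}b_j(x-y)
\]
defines an operator $L^2(\Sigma_{\rho'})\to L^2(\Sigma_\rho)$ of norm
$O(t^{-(d-1)/2})$, uniformly for $\rho,\rho'\ge L$. This kernel vanishes
unless $|x-y|\les1$. By bounded overlap and rotation invariance, we may
thus localize $x$ and $y$ smoothly to a ball of radius $O(1)$ about
$\rho'e_d$. For large $L$ the two spheres are graphs there,
\[
x=\big(x',\sqrt{\rho^2-|x'|^2}\big),\qquad
y=\big(y',\sqrt{\rho'^2-|y'|^2}\big),\qquad|x'|,|y'|\les1,
\]
and all derivatives of the two square roots are $O(1/L)$. Consequently
\[
\p_{x'_i}\p_{y'_l}\big[\phi(x-y)\big]=-(\p_i\p_l\phi)(x-y)+O(1/L),
\qquad1\le i,l\le d-1,
\]
when $x-y$ is near $\operatorname{supp}b_j$. The main term is a principal
submatrix of a uniformly positive definite matrix. Hence for large $L$
Lemma \ref{lem:Hor} applies with $m=d-1$ and with uniform constants.
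\end{proof}

\begin{lem}[Exterior estimate]\label{lem:ext}
Let $I$ be an interval of length $T\ge1$ and let $2\le p\le\infty$. Then
\[
\norm{1_{|x|\ge cT}\,U(t)f}_{L^2(I;E^p)}
\les T^{\frac12-\beta(\frac12-\frac1p)}\norm f_{L^2}.
\]
\end{lem}

\begin{proof}
The case $p=2$ is trivial, so by H\"older's inequality it is enough to
treat $p=\infty$. For $a=1$ this is immediate from \eqref{eq:trace}, as
$\norm h_{L^2(\Sigma_r)}=r^{(d-1)/2}\norm{h(r\om)}_{L^2_\om}$.

For $a>1$, divide $I$ into $O(1)$ intervals $I'$ of length at most $cT/L$.
Let $F$ be supported in $I'\times\{|x|\ge cT\}$. By polar coordinates and
Lemma \ref{lem:sphere},
\begin{align*}
\normo{\int U(s)^*F(s)\,ds}_{L^2}^2
&=\iint\jb{K_{t-s}*F(s),F(t)}\,ds\,dt\\
&\les T^{1-d}\iint
\frac{\norm{F(s)}_{E^1}\norm{F(t)}_{E^1}}{|t-s|^{1/2}}\,ds\,dt
\les T^{\frac32-d}\norm F_{L^2_tE^1}^2.
\end{align*}
Since $\frac32-d=1-\beta$, the claim follows by duality.
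\end{proof}

\begin{prop}\label{prop:ret}
Let $2<p\le\infty$ satisfy $\delta:=\beta(\frac12-\frac1p)-\frac12>0$. Then
\begin{align}
\norm{U(t)f}_{L^2_tE^p}&\les\norm f_{L^2},\label{eq:hom}\\
\normo{\int_{s<t}U(t)U(s)^*F(s)\,ds}_{L^2_tE^p}
&\les\norm F_{L^2_tE^{p'}}.\label{eq:ret}
\end{align}
\end{prop}

\begin{proof}
Fix a bounded interval $I_0$, and let $M$ be the norm of
$U:L^2\to L^2(I_0;E^p)$. It is finite by \eqref{eq:Bern}. For $F,G$
supported in $I_0$ and of norm $1$ in $L^2_tE^{p'}$, put
\[
B(F,G)=\iint_{s<t}\jb{U(s)^*F(s),U(t)^*G(t)}\,ds\,dt.
\]
We claim that
\begin{equation}\label{eq:claim}
|B(F,G)|\le C(1+M),
\end{equation}
with $C$ independent of $I_0$. Since
$\norm{\int U(s)^*F(s)ds}_{L^2}^2=2\re B(F,F)$, this implies
$M^2\le2C(1+M)$. So $M\les1$, and both estimates follow on letting $I_0$
increase to $\R$.

To prove \eqref{eq:claim}, use the Whitney decomposition of $\{s<t\}$ into
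squares $J\times I$. Here $J$ and $I$ are dyadic intervals of the same
length $T$ which are not adjacent but have adjacent parents. On such a
square $T\le t-s\le4T$, and each interval is a side of $O(1)$ squares. The
squares with $T<1$ lie in $\{|t-s|\le2\}$, so together they contribute
$O(1)$ by \eqref{eq:Bern}.

Consider a square with $T\ge1$. Split $F$ and $G$ into inner and outer
parts, supported in $|x|<cT$ and $|x|\ge cT$, and write accordingly
\[
\int_JU(s)^*F(s)\,ds=f^{\rm in}+f^{\rm out},\qquad
\int_IU(t)^*G(t)\,dt=g^{\rm in}+g^{\rm out}=g.
\]
Let $A_J=\norm F_{L^2(J;E^{p'})}$ and $A'_I=\norm G_{L^2(I;E^{p'})}$. The
dual of Lemma \ref{lem:ext} and the definition of $M$ give
\[
|\jb{f^{\rm out},g}|+|\jb{f^{\rm in},g^{\rm out}}|\les MT^{-\delta}A_JA'_I.
\]
In the remaining term the kernel $K_{t-s}(x-y)$ is evaluated only where
$|x-y|\le2cT\le2c(t-s)$. By \eqref{eq:nonst} with large $m$ and H\"older's
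inequality,
\[
|\jb{f^{\rm in},g^{\rm in}}|\les T^{-m}\,T^{1+2d/p}A_JA'_I
\les T^{-\delta}A_JA'_I.
\]
For fixed $T$ we have $\sum A_JA'_I\les1$ by Cauchy--Schwarz. Summing over
dyadic $T\ge1$ yields \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $e^{itD^a}P_0=U(t)P_0$, the case $q=2$ is \eqref{eq:hom}. The case
$q=\infty$, $2\le p\le\infty$, follows from \eqref{eq:Bern}. Every other
point $(\frac1q,\frac1p)$ in \eqref{eq:range} is a convex combination of
points of these two kinds, so H\"older's inequality finishes the proof.
\end{proof}

For the application we need the following rescaled form.

\begin{cor}\label{cor:str}
Let $p$ be as in Proposition \ref{prop:ret}, let
$\gamma=d(\frac12-\frac1p)-\frac a2$, and let
$v=e^{itD^a}f+\int_0^te^{i(t-s)D^a}(F+G)(s)\,ds$. Then for $k\in\Z$,
\[
\norm{v_k}_{L^\infty_t\cH^0}+2^{-k\gamma}\norm{v_k}_{L^2_t\cE^p}
\les\norm{f_k}_{\cH^0}+2^{k\gamma}\norm{F_k}_{L^2_t\cE^{p'}}
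+\norm{G_k}_{L^1_t\cH^0}.
\]
If the right side is finite, $e^{-itD^a}v_k(t)$ converges in $\cH^0$ as
$t\to\pm\infty$.
\end{cor}

\begin{proof}
By scaling and commutation with $\Omega_{ij}$, we may take $k=0$ and omit
the angular derivatives. For $f$ and $G$ use \eqref{eq:hom} and
Minkowski's inequality. For $F$ use the dual of \eqref{eq:hom}, together
with \eqref{eq:ret} for $t>0$ and its adjoint for $t<0$. The same bounds,
applied to the parts of $F$ and $G$ where $|s|$ is large, give the
convergence.
\end{proof}

\section{Scattering for the Zakharov system}

We now take $d=3$ and prove Theorem \ref{thm2}.

\subsection{Reduction to first order}
With the usual unknown $N=n-i(\al D)^{-1}\dot n$, the system
\eqref{eq:Zak} is equivalent to
\begin{equation}\label{eq:Zak1}
(i\p_t+D^2)u=nu,\qquad(i\p_t+\al D)N=\al D|u|^2,\qquad n=\re N.
\end{equation}
The space $\bH$ becomes $\cH^1\times\cH^0$, and the linear solutions become
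$(e^{itD^2}f,e^{i\al tD}g)$. For any given $u$, taking real and imaginary
parts shows that a solution $N$ of the second equation satisfies
\begin{equation}\label{eq:ndot}
\p_t\re N=-\al D\im N.
\end{equation}
We denote the two Duhamel operators by
\[
\cI F=\int_0^te^{i(t-s)D^2}F(s)\,ds,\qquad
\cJ F=\int_0^te^{i\al(t-s)D}F(s)\,ds.
\]
In place of the normal form we shall use the identity
\begin{equation}\label{eq:ibp}
P_k\cI F=iD^{-2}P_k\big[F(t)-e^{itD^2}F(0)-\cI\dot F\big],
\end{equation}
which follows from $e^{i(t-s)D^2}=iD^{-2}\p_se^{i(t-s)D^2}$.

\subsection{Function spaces and main estimates}
Corollary \ref{cor:str} applies when $p>\frac{10}3$ if $a=2$, and when
$p>4$ if $a=1$. The speed $\al$ is removed by rescaling time. We use
\[
(a,p,p',\gamma)=\big(2,\tfrac72,\tfrac75,-\tfrac5{14}\big)
\quad\text{and}\quad\big(1,\tfrac{21}5,\tfrac{21}{16},\tfrac27\big).
\]
Accordingly, put
\[
\norm v_{X_k}=\norm v_{L^\infty_t\cH^0}+2^{5k/14}\norm v_{L^2_t\cE^{7/2}},
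\qquad
\norm v_{Y_k}=\norm v_{L^\infty_t\cH^0}+2^{-2k/7}\norm v_{L^2_t\cE^{21/5}}.
\]
Let $X\subset C(\R;\cH^1)$ and $Y\subset C(\R;\cH^0)$ be the Banach spaces
with norms
\[
\norm u_X=\Big(\sum_{k\in\Z}\jb{2^k}^2\norm{u_k}_{X_k}^2\Big)^{1/2}
+\norm{\dot u}_{L^\infty_t\cH^{-1}},\qquad
\norm N_Y=\Big(\sum_{k\in\Z}\norm{N_k}_{Y_k}^2\Big)^{1/2}.
\]
These control the norms of $L^\infty_t\cH^1$ and $L^\infty_t\cH^0$
respectively, and by Corollary \ref{cor:str},
\begin{equation}\label{eq:free}
\norm{e^{itD^2}f}_X\les\norm f_{\cH^1},\qquad
\norm{e^{i\al tD}g}_Y\les\norm g_{\cH^0}.
\end{equation}
The angular regularity is needed only in the following lemma.

\begin{lem}[Products]\label{lem:prod}
Let $1<p,p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. Then
\begin{align}
\norm{fg}_{\cE^p}&\les\norm f_{\cE^{p_1}}\norm g_{\cW^{p_2}}
&&\text{if }p_2>2,\label{eq:P1}\\
\norm{fg}_{\cW^p}&\les\norm f_{\cE^{p_1}}\norm g_{\cE^{p_2}}
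&&\text{if }p<2.\label{eq:P2}
\end{align}
In particular, for $k\in\Z$,
\begin{align}
\norm{fg_{\le k}}_{\cE^{21/16}}
&\les2^{k/14}\norm f_{\cE^{7/2}}\norm{g_{\le k}}_{\cH^0},\label{eq:A}\\
\norm{fg_{\le k}}_{\cE^{7/5}}
&\les2^{k/14}\norm f_{\cE^{21/5}}\norm{g_{\le k}}_{\cH^0},\label{eq:B}\\
\norm{P_k(fg)}_{\cH^0}
&\les2^{k/14}\norm f_{\cE^{21/5}}\norm g_{\cE^{7/2}}.\label{eq:C}
\end{align}
\end{lem}

\begin{proof}
On $\cir^2$ we have $H^1\subset L^s$ for all $s<\infty$, and
$W^{1,s}\subset L^\infty$ for $s>2$. By the Leibniz rule,
$H^1\cdot W^{1,p_2}\subset H^1$ if $p_2>2$, and
$H^1\cdot H^1\subset W^{1,p}$ if $p<2$. H\"older's inequality in $r$ gives
\eqref{eq:P1} and \eqref{eq:P2}. The other three estimates follow because
$\frac27+\frac5{21}+\frac{10}{21}=1$, and because at frequencies $\les2^k$
the usual Bernstein inequalities $L^2\to L^{21/10}$ and
$L^{21/11}\to L^2$ each cost $2^{k/14}$.
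\end{proof}

\begin{lem}[Wave component]\label{lem:wave}
If $u,v\in X$, then $W=\cJ D(u\bar v)\in Y$ and
\[
\norm W_Y\les\norm u_X\norm v_X.
\]
Moreover, $e^{-i\al tD}W(t)$ converges in $\cH^0$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Let $\norm u_X=\norm v_X=1$. We have
\[
P_k(u\bar v)=\sum_{j\ge k-2}P_k(u_j\bar v_{\le j}+u_{\le j-1}\bar v_j).
\]
By Corollary \ref{cor:str}, \eqref{eq:Bern} and \eqref{eq:A},
\[
\norm{W_k}_{Y_k}\les2^{9k/7}\norm{P_k(u\bar v)}_{L^2_t\cE^{21/16}}
\les\sum_{j\ge k-2}2^{9(k-j)/7}\,2^j
\big(\norm{u_j}_{X_j}+\norm{v_j}_{X_j}\big),
\]
and the right side is bounded in $\ell^2_k$. In particular $\sum_kW_k(t)$
converges in $\cH^0$ uniformly in $t$. Each $e^{-i\al tD}W_k(t)$ is
continuous, and has limits at $\pm\infty$ by Corollary \ref{cor:str}. So
the same holds for the sum.
\end{proof}

\begin{lem}[Schr\"odinger component]\label{lem:schr}
Let $u\in X$, let $N\in Y$ satisfy \eqref{eq:ndot}, and put $n=\re N$. Then
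$w=\cI(nu)\in X$ and
\[
\norm w_X\les\norm N_Y\norm u_X.
\]
Moreover, $e^{-itD^2}w(t)$ converges in $\cH^1$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Let $\norm N_Y=\norm u_X=1$, and put
$c_k=\sum_{j\le k+3}2^{2(j-k)/7}\norm{N_j}_{Y_j}$. Then
$\norm{c_k}_{\ell^2}\les1$, and by \eqref{eq:ndot} and \eqref{eq:Bern},
\begin{equation}\label{eq:ck}
\norm{n_{\le k+3}}_{L^2_t\cE^{21/5}}
+2^{-k}\norm{\dot n_{\le k+3}}_{L^2_t\cE^{21/5}}\les2^{2k/7}c_k.
\end{equation}
In view of the Fourier supports, $P_k(nu)=P_k(F^k+G^k)$, where
\[
F^k=n_{\le k+3}\,u_{\le k},\qquad G^k=\sum_{j>k}n_{\le j+3}\,u_j.
\]

{\bf Step 1: estimate of $G^k$.}
Corollary \ref{cor:str}, \eqref{eq:C} and \eqref{eq:ck} give
\[
\jb{2^k}\norm{P_k\cI G^k}_{X_k}\les\jb{2^k}\norm{P_kG^k}_{L^1_t\cH^0}
\les\sum_{j>k}2^{(k-j)/14}\,c_j\jb{2^j}\norm{u_j}_{X_j},
\]
which is bounded in $\ell^2_k$.

{\bf Step 2: estimate of $F^k$.}
Corollary \ref{cor:str}, \eqref{eq:B} and \eqref{eq:ck} give, for all $k$,
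\begin{equation}\label{eq:Fk}
\norm{P_k\cI F^k}_{X_k}\les2^{-5k/14}\norm{F^k}_{L^2_t\cE^{7/5}}\les c_k.
\end{equation}
This suffices for $k\le0$. For $k>0$ we must gain a factor $2^{-k}$, and we
use \eqref{eq:ibp}. It applies because both factors of $F^k$ are Lipschitz
in time with values in $L^2\cap L^\infty$. Since
$\norm{\dot u_{\le k}}_{L^\infty_t\cH^0}\les2^k$, the argument for
\eqref{eq:Fk}, applied to
$\dot F^k=\dot n_{\le k+3}u_{\le k}+n_{\le k+3}\dot u_{\le k}$, gives
\[
\norm{P_k\cI\dot F^k}_{X_k}\les2^kc_k.
\]
For the boundary terms, Sobolev's inequality gives
$\norm{u_{\le k}}_{L^\infty_t\cW^6}\les1$. So by \eqref{eq:Bern} and
\eqref{eq:P1},
\begin{align*}
\norm{P_kF^k}_{L^\infty_t\cH^0}
&\les2^{k/2}\norm{F^k}_{L^\infty_t\cE^{3/2}}
\les2^{k/2}\norm n_{L^\infty_t\cH^0}\les2^{k/2},\\
2^{5k/14}\norm{P_kF^k}_{L^2_t\cE^{7/2}}
&\les2^{5k/7}\norm{F^k}_{L^2_t\cE^{42/17}}
\les2^{5k/7}\norm{n_{\le k+3}}_{L^2_t\cE^{21/5}}\les2^kc_k.
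\end{align*}
The first line also gives $\norm{e^{itD^2}P_kF^k(0)}_{X_k}\les2^{k/2}$. As
$D^{-2}$ in \eqref{eq:ibp} contributes $2^{-2k}$, we obtain
\[
2^k\norm{P_k\cI F^k}_{X_k}\les c_k+2^{-k/2},
\]
which is square summable over $k>0$.

{\bf Step 3: time derivative and limits.}
We have shown that $\sum_k\jb{2^k}^2\norm{w_k}_{X_k}^2\les1$. Now
$\dot w=iD^2w+nu$. The embeddings
$\cE^{3/2}\subset\cW^{3/2}\subset\cH^{-1}$ and \eqref{eq:P1} give
\[
\norm{\dot w}_{L^\infty_t\cH^{-1}}\les\norm w_{L^\infty_t\cH^1}
+\norm n_{L^\infty_t\cH^0}\norm u_{L^\infty_t\cW^6}\les1.
\]
Finally, $P_k(nu)\in L^2_t\cE^{7/5}+L^1_t\cH^0$ for every $k$, by Step 1
and \eqref{eq:Fk}. Continuity and the existence of limits in $\cH^1$ now
follow as in Lemma \ref{lem:wave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We solve the initial and final value problems together. For
$\tau\in\{0,+\infty,-\infty\}$ let
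\[
\cI_\tau F=\cI F-e^{itD^2}\lim_{s\to\tau}e^{-isD^2}(\cI F)(s),
\]
and define $\cJ_\tau$ in the same way. For the nonlinearities in Lemmas
\ref{lem:wave} and \ref{lem:schr} the limits exist, and by \eqref{eq:free}
both lemmas remain true for $\cI_\tau$ and $\cJ_\tau$. Given $(f,g)$ with
$\norm f_{\cH^1}+\norm g_{\cH^0}\le\e_0$, define for $u\in X$
\[
N[u]=e^{i\al tD}g-i\al\cJ_\tau D|u|^2,\qquad
\Psi(u)=e^{itD^2}f-i\cI_\tau\big(u\re N[u]\big).
\]
The function $N[u]$ solves the second equation of \eqref{eq:Zak1}. So
$N[u]$ and $N[u]-N[v]$ satisfy \eqref{eq:ndot}, and the two lemmas give
\begin{align*}
\norm{\Psi(u)}_X&\le C\e_0+C\big(\e_0+\norm u_X^2\big)\norm u_X,\\
\norm{\Psi(u)-\Psi(v)}_X
&\le C\big(\e_0+\norm u_X^2+\norm v_X^2\big)\norm{u-v}_X.
\end{align*}
Fix $\e_0$ so small that $\Psi$ is a contraction of the ball
$\mathcal B=\{\norm u_X\le2C\e_0\}$. Its fixed point gives a solution
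$(u,N[u])\in C(\R;\cH^1\times\cH^0)$ of \eqref{eq:Zak1}. The profile
\[
\big(e^{-itD^2}u(t),\,e^{-i\al tD}N[u](t)\big)
\]
has limits in $\cH^1\times\cH^0$ as $t\to\pm\infty$, and tends to $(f,g)$
as $t\to\tau$. The choice $\tau=0$, together with the uniqueness theorem of
\cite{MN}, proves (a). The choice $\tau=\pm\infty$ proves existence in (b).

For uniqueness in (b), let $\norm f_{\cH^1}+\norm g_{\cH^0}\le\e_0/2$, and
let $(u,N)$ be any global solution whose profile tends to $(f,g)$ in
$\cH^1\times\cH^0$ as $t\to\tau$. At some finite time $t_1$ its norm is at
most $\e_0$. By \cite{MN} it is a time translate of the solution
constructed above from the initial data $(u,N)(t_1)$, so
$u\in\mathcal B$. Writing Duhamel's formula from time $s$ and letting
$s\to\tau$, we find $N=N[u]$ and $u=\Psi(u)$. Hence $u$ is the unique
fixed point of $\Psi$ in $\mathcal B$.
\end{proof}

\end{document}
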